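\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\scalar}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A simpler proof of the stability bound]{On a simpler proof of the stability bound for non-autonomous Schrödinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
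\subjclass[2020]{35Q41, 47D08, 81Q93}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the stability bound of Balmaseda, Lonigro and Pérez-Pardo, which controls the distance between two propagators by the $L^1$ distance between Hamiltonians with a common, constant form domain. One identity for the scalar product of two weak solutions yields existence, the energy estimate and stability. No operator is inverted or differentiated, and Grönwall's inequality is not used. Piecewise $C^1$ forms suffice, and in the absence of jumps the constant improves. When there are jumps, the published statement needs a correction: a harmonic oscillator shows that the constant must depend on them. Our constant has the optimal exponential rate in their number.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the dependence of the solutions of the non-autonomous Schrödinger equation on the Hamiltonian, when the form domain $\HH^+$ is fixed but the operator domain may move. The existence theory in this setting is due to J.~Kisyński~\cite{Kis64} and B.~Simon~\cite{Sim71}, see also~\cite{BLP22}, and stability results for generators continuous in time go back to T.~Kato~\cite{Kat70,Kat73} and A.D.~Sloan~\cite{Slo81}. The main theorem of A.~Balmaseda, D.~Lonigro and J.M.~Pérez-Pardo~\cite[Theorem~3.10]{BLP24} is the estimate
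\begin{equation}\label{eq:main}
\norm{U_j(t,s)-U_k(t,s)}_{+,-}\leq L\int_s^t\norm{H_j(\tau)-H_k(\tau)}_{+,-}\,\dd\tau
\end{equation}
for piecewise $C^2$ Hamiltonians. It is stated there with $L$ depending only on a constant $c$ that compares the form norms and on a bound $M$ for the $L^1$ norm of the derivative of the forms between their jumps.

We prove~\eqref{eq:main} for all these Hamiltonians in Theorem~\ref{thm:stability}, using only textbook Hilbert space theory. Without jumps we obtain $L=c^4e^{c^2M}$. The same formula holds in general if $M$ is replaced by the total variation, jumps included. If $M$ keeps its original meaning and there are $\kappa$ jumps, we obtain $L=c^{2\kappa+4}e^{c^2M}$. The one part of the published statement that we do not prove is that $L$ can be chosen independently of the jumps. That part is false: Proposition~\ref{prop:counterexample} gives examples with $M=0$ that force $L\geq\frac14(c^\kappa-c^{-\kappa})^2$.

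Several of the ingredients are classical. Freezing a generator of bounded variation on short intervals is Kato's method~\cite{Kat53}, as is the use of time-dependent equivalent norms to bound the resulting products~\cite{Kat70}. The closest precedent is the work of N.~Boussaïd, M.~Caponigro and T.~Chambrion~\cite{BCC13,BCC20}, who obtain in this way propagators and energy estimates in terms of the total variation, for bilinear systems with constant \emph{operator} domain. The identity in Lemma~\ref{lem:overlap} is a weak Duhamel formula, akin to the product rule in a scale of Hilbert spaces~\cite{LM72}. It appears in~\cite[Section~2]{BLP26} for continuous forms and for vectors in an invariant subspace that the Hamiltonians map into $\HH^+$. Our simplification comes from proving it, by a telescoping sum, for solutions that are only weakly continuous in $\HH^+$. It can then be used twice: first to compare two frozen approximations of one Hamiltonian, and then to compare $H_j$ with $H_k$.

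Section~\ref{sec:preliminaries} sets up the notation. Section~\ref{sec:dynamics} contains the proof of the theorem, its form-linear version and the counterexample. The consequences for the control results of~\cite{BLP24} are discussed in Section~\ref{sec:control}, and Section~\ref{sec:remarks} compares the proof with earlier arguments.

\section{Mathematical Preliminaries}\label{sec:preliminaries}

Throughout, $I\subset\R$ is a compact interval and $\HH$ is a complex Hilbert space whose scalar product is antilinear in the first entry. We fix a dense subspace $\HH^+$ that is a Hilbert space for a norm $\norm{\cdot}_+\geq\norm{\cdot}$, and write $\HH^-$ for the completion of $\HH$ in the dual norm. Operators $B\in\mathcal{B}(\HH^+,\HH^-)$ correspond to bounded sesquilinear forms $b$ on $\HH^+$, and
\[
\norm{B}_{+,-}=\sup\{|b(\Psi,\Phi)|:\norm{\Psi}_+=\norm{\Phi}_+=1\}.
\]
If $b$ is Hermitian, the supremum may be restricted to $\Psi=\Phi$.

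\begin{definition}
A \emph{Hamiltonian with constant form domain} $\HH^+$ is a family of self-adjoint operators $H(t)\geq-m$, $t\in I$, whose closed forms $h_t$ all have domain $\HH^+$. Its \emph{form norms} are given by
\[
\norm{\Phi}_{+,t}^2:=h_t(\Phi,\Phi)+(m+1)\norm{\Phi}^2.
\]
\end{definition}

We use the weak Schrödinger equation in integrated form, so that jumps need no separate treatment.

\begin{definition}
A \emph{trajectory} of $H$ is a bounded, weakly continuous curve $u\colon I\to\HH^+$ such that
\begin{equation}\label{eq:weak}
\scalar{\Psi}{u(t)-u(s)}=-i\int_s^t h_\tau(\Psi,u(\tau))\,\dd\tau,\qquad \Psi\in\HH^+,\quad s,t\in I.
\end{equation}
\end{definition}

We shall need two standard facts. The first follows from the spectral theorem, and the second from the weak compactness of balls in $\HH^+$.
\begin{enumerate}[label=\textit{(F\arabic*)},leftmargin=*]
\item\label{F1} If $H$ is constant in time and $\Phi\in\HH^+$, then $e^{-itH}\Phi$ is a trajectory. It is continuous in $\HH^+$ and its form norm is constant.
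\item\label{F2} If $\norm{\Phi_l}_+\leq R$ and $\Phi_l\to\Phi$ in $\HH$, then $\Phi\in\HH^+$, $\norm{\Phi}_+\leq R$, and $\Phi_l\to\Phi$ weakly in $\HH^+$.
\end{enumerate}

\section{Hamiltonian forms and quantum dynamics}\label{sec:dynamics}

\subsection{Stability}

The following hypotheses are implied by~\cite[Assumption~3.4]{BLP24}, where the forms are piecewise $C^2$ and $\norm{\cdot}_+$ is one of the form norms.

\begin{assumption}\label{ass}
The Hamiltonians $H_n$, $n\in\mathbf{N}\subset\mathbb{N}$, have constant form domain $\HH^+$, forms $h_{n,t}$ and form norms $\norm{\cdot}_{+,n,t}$, and satisfy:
\begin{enumerate}[label=\textit{(A\arabic*)},leftmargin=*]
\item\label{A1} The lower bound $-m$ is the same for all $n$.
\item\label{A2} For each $n$ there is a finite partition of $I$ such that, on each of its open intervals, every function $t\mapsto h_{n,t}(\Psi,\Phi)$ agrees with a function in $C^1(I)$.
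\item\label{A3} For some $c\geq1$ and all $n,t$, one has $c^{-1}\norm{\cdot}_{+,n,t}\leq\norm{\cdot}_+\leq c\norm{\cdot}_{+,n,t}$.
\item\label{A4} The functions $C_n(t):=\sup\{|\frac{\dd}{\dd t}h_{n,t}(\Psi,\Phi)|:\norm{\Psi}_+=\norm{\Phi}_+=1\}$, defined away from the partition points, satisfy $M:=\sup_n\int_I C_n(t)\,\dd t<\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
Changing $H_n$ at finitely many instants affects neither its trajectories nor~\eqref{eq:main}. One-sided limits of the forms inherit~\ref{A1} and~\ref{A3}, so they are closed. We may therefore take the forms to be right-continuous, and left-continuous at $\max I$, keeping $\norm{\cdot}_+$ fixed.
\end{remark}

Let $\Delta_n(r):=\norm{H_n(r)-H_n(r-)}_{+,-}$ be the size of the jump at an interior partition point $r$. Summing over these points, define the \emph{total variation} $V_n$ and a nondecreasing function $w_n$ by
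\begin{equation}\label{eq:w}
V_n:=\int_I C_n\,\dd\tau+\sum_r\Delta_n(r),\qquad
w_n(t):=\frac{c^2}{2}\int_{\min I}^t C_n\,\dd\tau+\sum_{r\leq t}\min\Bigl\{\frac{c^2}{2}\Delta_n(r),\,2\log c\Bigr\}.
\end{equation}
Thus $0\leq w_n\leq c^2V_n/2$. The function $w_n$ controls the change of the form norms.

\begin{lemma}\label{lem:norms}
Under Assumption~\ref{ass}, for $s,t\in I$ and $\Phi\in\HH^+$,
\[
\norm{\Phi}_{+,n,t}\leq e^{|w_n(t)-w_n(s)|}\norm{\Phi}_{+,n,s},\qquad
\norm{H_n(t)-H_n(s)}_{+,-}\leq 2c^2|w_n(t)-w_n(s)|.
\]
\end{lemma}

\begin{proof}
Let $\norm{\Phi}_+=1$ and $f(t):=\norm{\Phi}_{+,n,t}^2\in[c^{-2},c^2]$. Then $|(\log f)'|\leq c^2C_n$ away from the partition points, and $\log f$ jumps at $r$ by at most $\min\{c^2\Delta_n(r),4\log c\}$. Hence
\[
c^{-2}|f(t)-f(s)|\leq|\log f(t)-\log f(s)|\leq2|w_n(t)-w_n(s)|.
\]
Since $f(t)-f(s)=(h_{n,t}-h_{n,s})(\Phi,\Phi)$, both claims follow.
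\end{proof}

In particular, $H_n\colon I\to\mathcal{B}(\HH^+,\HH^-)$ is bounded, and continuous outside a finite set. The next lemma is the identity on which the proof rests.

\begin{lemma}\label{lem:overlap}
Let $u$ and $v$ be trajectories of Hamiltonians $H$ and $G$ whose forms $h_t$ and $g_t$ are bounded on $\HH^+$ uniformly in $t$. Then
\begin{equation}\label{eq:overlap}
\scalar{v(t)}{u(t)}-\scalar{v(s)}{u(s)}=i\int_s^t(g_\tau-h_\tau)(v(\tau),u(\tau))\,\dd\tau,\qquad s,t\in I.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s<t$. For $[a,b]\subset[s,t]$, Eq.~\eqref{eq:weak} gives
\begin{align*}
\scalar{v(b)}{u(b)}-\scalar{v(a)}{u(a)}
&=\scalar{v(b)-v(a)}{u(a)}+\scalar{v(b)}{u(b)-u(a)}\\
&=i\int_a^b\bigl[g_\tau(v(\tau),u(a))-h_\tau(v(b),u(\tau))\bigr]\,\dd\tau.
\end{align*}
Sum over the intervals $[a,b]$ of a partition of $[s,t]$ and let its mesh tend to zero. For fixed $\tau$, only one entry of each form varies, and $u(a)\to u(\tau)$, $v(b)\to v(\tau)$ weakly in $\HH^+$. The integrands therefore converge pointwise. As they are uniformly bounded, dominated convergence gives~\eqref{eq:overlap}.
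\end{proof}

The case $G=H$ shows that scalar products are conserved. Consequently, if $u(s)=v(s)$ in the lemma,
\begin{equation}\label{eq:distance}
\begin{split}
\norm{u(t)-v(t)}^2&=2\operatorname{Re}\bigl(\scalar{v(s)}{u(s)}-\scalar{v(t)}{u(t)}\bigr)\\
&\leq2\sup_I\norm{u}_+\,\sup_I\norm{v}_+\int_I\norm{G(\tau)-H(\tau)}_{+,-}\,\dd\tau.
\end{split}
\end{equation}

\begin{lemma}\label{lem:energy}
Under Assumption~\ref{ass}, for $s\in I$ and $\Phi\in\HH^+$ there is exactly one trajectory $u$ of $H_n$ with $u(s)=\Phi$. It satisfies
\begin{equation}\label{eq:energy}
\norm{u(t)}_+\leq c^2e^{|w_n(t)-w_n(s)|}\norm{\Phi}_+,\qquad t\in I.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from~\eqref{eq:distance}. We drop the index $n$. For $\delta>0$, let $t_\delta$ be the point of the grid $s+\delta\mathbb{Z}$ obtained by rounding $t$ towards $s$, and set $H^\delta(t):=H(t_\delta)$. Starting from $u_\delta(s)=\Phi$ and moving away from $s$ in either direction, put
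\[
u_\delta(t):=e^{-i(t-r)H(r)}u_\delta(r)
\]
for $t\in I$ between a grid point $r$ and the next one, $r'$. By~\ref{F1}, $u_\delta$ is a trajectory of $H^\delta$ and $\norm{u_\delta(t)}_{+,r}$ is constant during this step. Passing from $\norm{\cdot}_{+,r}$ to $\norm{\cdot}_{+,r'}$ costs at most a factor $e^{|w(r')-w(r)|}$, by Lemma~\ref{lem:norms}. Since $w$ is monotone, the exponents telescope and
\[
\norm{u_\delta(t)}_{+,t_\delta}\leq e^{|w(t)-w(s)|}\norm{\Phi}_{+,s}.
\]
By~\ref{A3}, every $u_\delta$ satisfies~\eqref{eq:energy}.

Now let $\delta\to0$. By Lemma~\ref{lem:norms}, $\norm{H^\delta(t)-H(t)}_{+,-}\to0$ boundedly at the continuity points of $w$, and hence in $L^1(I)$. By~\eqref{eq:distance}, the curves $u_\delta$ are then Cauchy in $C(I;\HH)$. By~\ref{F2}, their limit $u$ satisfies~\eqref{eq:energy} and is weakly continuous in $\HH^+$, and $u_\delta(\tau)\to u(\tau)$ weakly in $\HH^+$. Thus $h_{\tau_\delta}(\Psi,u_\delta(\tau))\to h_\tau(\Psi,u(\tau))$ boundedly for almost every $\tau$, and~\eqref{eq:weak} passes to the limit.
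\end{proof}

Set $U_n(t,s)\Phi:=u(t)$. By uniqueness these maps are linear and satisfy $U_n(t,s)U_n(s,r)=U_n(t,r)$, so they are bijections of $\HH^+$. They conserve scalar products, and therefore extend to a unitary propagator on $\HH$.

\begin{remark}
This is the propagator considered in~\cite{BLP24}. An orbit $u$ of the latter starting in $\HH^+$ is continuous in $\HH$, and $\scalar{\Psi}{u(t)}$ is piecewise $C^1$ with bounded derivative $-ih_{n,t}(\Psi,u(t))$ for each $\Psi\in\HH^+$. Away from the partition points, the uniform boundedness principle gives
\[
|h_{n,t}(\Psi,u(t))+(m+1)\scalar{\Psi}{u(t)}|\leq R\norm{\Psi}_+
\]
for some $R$. Taking $\Psi=u(t)$ yields $\norm{u(t)}_+\leq c^2R$. By~\ref{F2}, $u$ is a trajectory, and uniqueness applies.
\end{remark}

We come to the stability theorem. The constant given in~\cite{BLP24} is $c^{11}e^{2c^2M}$. Ours is smaller when there are no jumps, and it accounts for them when they are present.

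\begin{theorem}\label{thm:stability}
Let Assumption~\ref{ass} hold and let $j,k\in\mathbf{N}$. Put $V:=\max\{V_j,V_k\}$, and let $\kappa$ be the number of instants at which $H_j$ or $H_k$ jumps. Then, for all $s\leq t$ in $I$,
\[
\norm{U_j(t,s)-U_k(t,s)}_{+,-}\leq L\int_s^t\norm{H_j(\tau)-H_k(\tau)}_{+,-}\,\dd\tau,
\qquad L=c^4\min\bigl\{e^{c^2V},\,c^{2\kappa}e^{c^2M}\bigr\}.
\]
In particular, $L\leq c^4e^{c^2M}$ if the forms are continuous in time, and $L\leq c^{2\nu+2}e^{c^2M}$ for all $j,k$ if the family has a common partition into $\nu$ intervals.
\end{theorem}

\begin{proof}
Let $\norm{\Phi}_+=\norm{\Psi}_+=1$, and take $u(\tau)=U_k(\tau,s)\Phi$ and $v(\tau)=U_j(\tau,t)\Psi$ in~\eqref{eq:overlap}. The left-hand side becomes $\scalar{\Psi}{(U_k(t,s)-U_j(t,s))\Phi}$. By~\eqref{eq:energy}, its modulus is at most
\[
c^4\int_s^t e^{w_j(t)-w_j(\tau)+w_k(\tau)-w_k(s)}\,\norm{H_j(\tau)-H_k(\tau)}_{+,-}\,\dd\tau.
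\]
By~\eqref{eq:w}, the exponent is at most $c^2V$. It involves only the jumps of $H_k$ in $(s,\tau]$ and those of $H_j$ in $(\tau,t]$, so it is also at most $c^2M+2\kappa\log c$.
\end{proof}

Taking adjoints gives the same bound for $\norm{U_j(s,t)-U_k(s,t)}_{+,-}$.

\subsection{Form-linear Hamiltonians}

Following~\cite{BLP24}, a family is called \emph{form-linear} if
\[
h_{n,t}=h_0+\sum_{i=1}^p f_{n,i}(t)h_i,
\]
with fixed Hermitian forms $h_i$ on $\HH^+$ and real coefficients $f_{n,i}$.

\begin{corollary}\label{cor:formlinear}
Consider a form-linear family satisfying~\ref{A1} and~\ref{A3}, in which $h_1,\dots,h_p$ have norm at most $K$ on $\HH^+$. Suppose that the coefficients are piecewise $C^1$ and that their total variations, jumps included, satisfy $\sum_i\operatorname{Var}f_{n,i}\leq W$ for all $n$. Then, for $s\leq t$,
\[
\norm{U_j(t,s)-U_k(t,s)}_{+,-}\leq Kc^4e^{c^2KW}\sum_{i=1}^p\norm{f_{j,i}-f_{k,i}}_{L^1(s,t)}.
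\]
If $f_{n,i}\to f_{0,i}$ in $L^1(I)$ for each $i$, then $U_n(t,s)\to U_0(t,s)$ strongly on $\HH$, uniformly in $s,t$.
\end{corollary}

\begin{proof}
Since $V_n\leq KW$, the bound follows from Theorem~\ref{thm:stability}. Convergence on vectors of $\HH^+$ follows from~\eqref{eq:distance} and~\eqref{eq:energy}, and extends to $\HH$ by density and unitarity.
\end{proof}

We now show that the jumps cannot be left out of the constant. The mechanism is the familiar squeezing of an oscillator by repeated sudden changes of its parameters, cf.~\cite{JA92}. We squeeze, apply a small perturbation, and undo the squeezing.

\begin{proposition}\label{prop:counterexample}
Let $c>1$ and $\kappa=4q$, with $q$ a positive integer. There is a form-linear family of piecewise constant Hamiltonians, all jumping at the same $\kappa$ instants, that satisfies Assumption~\ref{ass} with this $c$ and with $M=0$, and for which every constant $L$ valid in~\eqref{eq:main} obeys
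\[
L\geq\tfrac14\bigl(c^{\kappa}-c^{-\kappa}\bigr)^2.
\]
\end{proposition}

\begin{proof}
On $L^2(\R)$ consider, for $\lambda>0$, the unitary dilations and the oscillators
\[
(D_\lambda\Phi)(x):=\lambda^{-1/4}\Phi(\lambda^{-1/2}x),\qquad
N_\lambda:=-\lambda\partial_x^2+\lambda^{-1}x^2-1=D_\lambda N_1D_\lambda^{-1}\geq0.
\]
Take $m=1$ and let $\norm{\cdot}_+$ be the form norm of $N_1$, that is, $\norm{\Phi}_+^2=\norm{\Phi'}^2+\norm{x\Phi}^2+\norm{\Phi}^2$. The operators $N_{c^2}$, $N_{c^{-2}}$ and $(1+\varepsilon)N_1$, $0\leq\varepsilon\leq c^2-1$, satisfy~\ref{A3}.

The eigenvalue of $N_1$ on the $l$-th Hermite function is $2l$. Hence $e^{-i\pi N_1}=\mathbb{I}$, and $e^{-i\pi N_1/4}$ is the Fourier transform $\mathcal{F}$. From $\mathcal{F}D_\lambda=D_{1/\lambda}\mathcal{F}$ we get $e^{-i\pi N_\lambda/4}=D_{\lambda^2}\mathcal{F}$, and so
\begin{equation}\label{eq:squeeze}
e^{-i\pi N_\lambda/4}\,e^{-i\pi N_{1/\lambda}/4}=D_{\lambda^4}\mathcal{F}^2.
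\end{equation}
Here $\mathcal{F}^2$ is the parity operator, which commutes with all the operators above.

Let $T=(q+1)\pi$, $\varepsilon_0=0$ and $\varepsilon_n=(c^2-1)/n$ for $n\geq1$. On $[0,T]$, let $H_n$ take successively the following values:
\begin{enumerate}[label=\textit{(\roman*)},leftmargin=*]
\item $N_{c^{-2}}$ and then $N_{c^2}$, each for a time $\pi/4$, this pair being run $q$ times;
\item $(1+\varepsilon_n)N_1$ for a time $\pi$;
\item $N_{c^2}$ and then $N_{c^{-2}}$, each for a time $\pi/4$, this pair being run $q$ times.
\end{enumerate}
There are $4q$ jumps, $M=0$, and $\int_0^T\norm{H_n-H_0}_{+,-}\,\dd\tau\leq\pi\varepsilon_n$. With $\mu:=c^{8q}=c^{2\kappa}$, Eq.~\eqref{eq:squeeze} and $\mathcal{F}^4=\mathbb{I}$ give
\[
U_n(T,0)=D_\mu^{-1}e^{-i\pi\varepsilon_nN_1}D_\mu=e^{-i\pi\varepsilon_nN_{1/\mu}},\qquad U_0(T,0)=\mathbb{I}.
\]
The Gaussian $\Omega(x)=\pi^{-1/4}e^{-x^2/2}$ has $\norm{\Omega'}^2=\norm{x\Omega}^2=\frac12$ and $\norm{\Omega}_+^2=2$. Thus~\eqref{eq:main} implies
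\[
\bigl|\scalar{\Omega}{(e^{-i\pi\varepsilon_nN_{1/\mu}}-\mathbb{I})\Omega}\bigr|\leq2L\pi\varepsilon_n.
\]
Dividing by $\pi\varepsilon_n$ and letting $n\to\infty$, we obtain $2L\geq\scalar{\Omega}{N_{1/\mu}\Omega}=\frac12(\mu+\mu^{-1})-1$, which is the claim.
\end{proof}

\begin{remark}
These families also satisfy~\cite[Assumption~3.4]{BLP24}, since the comparison of the $\HH^-$ norms required there follows from~\ref{A3} by duality. Letting $q\to\infty$ shows that no function of $c$ and $M$ alone can serve as $L$, and that the rate $c^{2\kappa}$ in Theorem~\ref{thm:stability} is optimal. The gap in~\cite[Lemma~3.8 and Theorem~3.10]{BLP24} arises when estimates on adjacent intervals are joined: the norms on the two sides of a jump are treated as equal.

The growth of $T$ plays no role. Replacing $H_n(t)$ by $T(H_n(Tt)+2)-2$, $t\in[0,1]$, and $\norm{\cdot}_+^2$ by $T\norm{\cdot}_+^2$ preserves $c$, $M$ and $\kappa$, and divides both sides of~\eqref{eq:main} by $T$.
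\end{remark}

\section{Applications to Quantum Control}\label{sec:control}

The stability bound is used for two purposes in~\cite{BLP24}. The first, \cite[Theorem~4.5]{BLP24}, is to replace piecewise constant controls by smooth ones. For a convex set of control values, the approximation argument given there works with the corrected constant. Recall that a system is \emph{approximately controllable} if every unit vector can be steered arbitrarily close to every other one.

\begin{corollary}
Let $\mathcal{U}\subset\R^p$ be convex, and let $h_0,\dots,h_p$ be bounded Hermitian forms on $\HH^+$ such that $h_0+\sum_if_ih_i$ is closed and semibounded for every $\mathbf{f}\in\mathcal{U}$. If this system is approximately controllable with piecewise constant controls in $\mathcal{U}$, then it is so with smooth controls in $\mathcal{U}$.
\end{corollary}

\begin{proof}
A piecewise constant control on $[0,T]$ takes finitely many values. Conditions~\ref{A1} and~\ref{A3} hold for these values with common constants, the latter by the closed graph theorem, and hence they hold on their convex hull. Extend the control constantly on both sides of $[0,T]$ and convolve it with nonnegative mollifiers. The resulting smooth controls stay in the convex hull, have no larger variation, and converge in $L^1(0,T)$. By Corollary~\ref{cor:formlinear}, their propagators converge strongly to that of the original control.
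\end{proof}

The second, \cite[Theorems~4.7 and~4.8]{BLP24}, is to transfer controllability from Galerkin approximations. That proof uses a single $L$ for a sequence of piecewise constant controls, on the ground that $M=0$, with no bound on their variation or number of switchings. By Proposition~\ref{prop:counterexample}, this step needs a different justification. We neither prove nor disprove those two theorems.

\section{Final Remarks}\label{sec:remarks}

The proof in~\cite{BLP24} estimates differences of the inverses $(H_n(t)+m+1)^{-1}$ and establishes their differentiability in norm. It then uses Kisyński's regularity theory to differentiate solutions twice, applies Grönwall's inequality three times, and ends with an iteration over the intervals of the partition. None of these steps occurs above. One could also shorten that proof by combining Duhamel's formula with the bounds on $\HH^+$ contained in~\cite{Kis64,Kat70}, but the main work would then lie in the cited theory. Here those bounds, and the propagator itself, come from Lemma~\ref{lem:overlap} and conservation of energy for a constant Hamiltonian. The dynamics is never extended to $\HH^-$, and every integral is scalar.

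Differentiability of the forms entered only through Lemma~\ref{lem:norms}. Suppose that~\ref{A1} and~\ref{A3} hold and that $H_n\colon I\to\mathcal{B}(\HH^+,\HH^-)$ merely has finite total variation $V_n$. Then that lemma holds with $w_n(t)$ equal to $c^2/2$ times the variation up to time $t$. A monotone function has only countably many discontinuities, so the remaining proofs are unchanged. They give existence, uniqueness and~\eqref{eq:main} with $L=c^4e^{c^2V}$ in this larger class.

\end{document}
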